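\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}
\title[Travelling Waves in a Stationary Ergodic Medium]{Travelling Waves of a Nonlocal KPP Equation in a Stationary Ergodic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study travelling waves of a nonlocal KPP equation in a stationary ergodic medium of arbitrary dimension. We show that every limit of a compactly supported solution, seen from a typical point of its front, is a wave of minimal speed. For isotropic media, and for a class of anisotropic Poisson media, we determine all wave speeds in every direction. They form a closed interval whose upper endpoint is given by the flat piece of the effective Hamiltonian. In the Poisson media this endpoint is finite, in contrast with the periodic case.
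\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence and the speeds of travelling waves for
\begin{equation}\label{eq}
u_t=J*u-\bar Ju+f(x,u,\omega),\qquad x\in\R^n .
\end{equation}
Here $J$ is an even, compactly supported kernel of mass $\bar J$, and $f$ is a stationary ergodic KPP nonlinearity with growth rate $c=f_u(\cdot,0)$. Zhang \cite{Z} studied \eqref{eq} in the scaling $(t,x)\mapsto(t/\epsilon,x/\epsilon)$, assuming that the oscillation of $c$ is less than $\bar J$. He showed that the limit is a sharp interface governed by an effective Hamiltonian. We ask which solutions of \eqref{eq} make up this interface, and at which speeds such solutions can move.

We call a continuous solution $0<u<1$ on $\R\times\R^n$ a \emph{wave with slope} $q\in\R^n$ if, as $\epsilon\to0$,
\begin{equation}\label{wave}
u(t/\epsilon,x/\epsilon)\to1\ \text{ in }\{t>q\cdot x\},\qquad u(t/\epsilon,x/\epsilon)\to0\ \text{ in }\{t<q\cdot x\},
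\end{equation}
locally uniformly. When $q=e/w$ with $|e|=1$, the wave has \emph{direction} $e$ and \emph{speed} $w$. A \emph{random travelling wave} is, in addition, increasing in time and has the same law when viewed from any point at the moment its front arrives there. This is the analogue of a pulsating front.

In periodic media, pulsating KPP fronts exist in each direction exactly for the speeds in a half-line; see \cite{BH,W} and, for \eqref{eq}, \cite{CDM}. Beyond periodicity the theory of waves is largely one-dimensional. Random travelling waves were studied by Shen \cite{Sh}, Nolen and Ryzhik \cite{NR}, and Nadin \cite{N}. Zlato\v s \cite{Zl12}, Lim and Zlato\v s \cite{LZ}, and Nadin and Rossi \cite{NRo} built fronts from positive solutions of the linearized equation. Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ} found that a localized inhomogeneity on the line can rule out fast fronts. For random media in higher dimensions, the literature has concentrated on spreading and homogenization \cite{LS05,LinZ,Zl22,JZ}. To our knowledge, it contains neither an existence theorem for waves in such media nor a description of their speeds.

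We prove three results in every dimension. First, the speed of a wave in direction $e$ is at least the Freidlin--G\"artner speed $\wmin(e)$ \cite{GF}. If the effective Hamiltonian has a flat piece with nonempty interior, the speed is also at most an explicit finite number $\wmax(e)$. Second, the speeds in between, including the endpoints, are attained under an extreme point condition, which we verify for isotropic media and for Poisson media of patches. Third, with no such condition, waves of minimal speed describe the front of a compactly supported solution. We do not prove uniqueness. Our waves are defined on an extension of the probability space, and we do not assert that their width is bounded, a property that can already fail for random fronts on the line \cite{CDS}.

There are three main difficulties. Correctors need not exist \cite{LS03}, and at the minimal speed a corrector would not in any case supply a subsolution. We therefore average the arrival times of the nonlinear equation itself. The averaging follows Damron and Hanson \cite{DH}, and the role of extreme points is as in Cardaliaguet and Souganidis \cite{CS}. Next, the macroscopic Hamilton--Jacobi equation admits planar solutions of arbitrarily high speed, so homogenization does not detect $\wmax$. We obtain it by associating to a fast wave a positive entire solution of the linearized equation and applying Bernstein's theorem. Finally, reaching every direction requires strict convexity of the effective Hamiltonian. For Poisson media we use invariance under shears, an idea of Bakhtin and Dow \cite{BD} (see also \cite{BE}), which we apply to correctors. At the edge of the flat piece we combine it with a crossing time estimate in the spirit of Sznitman \cite{Sz}. Differentiability of planar lattice limit shapes was recently obtained by other methods \cite{OAI,JRS}.

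Section \ref{s:prel} lists the assumptions, and Section \ref{s:main} states the results. Section \ref{s:est} contains estimates for \eqref{eq}. We construct the effective Hamiltonian in Section \ref{s:H} and correctors in Section \ref{s:cor}. Section \ref{s:poi} treats Poisson media, and Section \ref{s:proof} proves the main theorems.

\section{Preliminaries and Assumptions}\label{s:prel}

For the kernel, we assume that
\begin{equation}\label{AJ}
J\in C(\R^n)\text{ is even and nonnegative},\quad \operatorname{supp}J\subset B(0,\bar r),\quad J\ge A>0\text{ on }B(0,r_1).
\end{equation}
For the nonlinearity $f:\R^n\times[0,1]\to\R$, we assume that for some $\kappa,M>0$,
\begin{equation}\label{Af}
\begin{cases}
f(x,0)=f(x,1)=0,\quad f\text{ is concave and }f+Mu^2\text{ is convex in }u,\\
c(x):=f_u(x,0)\ge\kappa,\quad f\text{ and }c\text{ are $M$-Lipschitz in }x.
\end{cases}
\end{equation}
Then $cu-Mu^2\le f\le cu$ and $f_u\le c$. For each $a<1$ there is $\kappa_a>0$ with $f\ge\kappa_au$ on $[0,a]$.

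Let $\Omega$ be the set of such $f$. It is compact under locally uniform convergence, and translations $\theta_y$ act on it. We assume that
\begin{equation}\label{AP}
\PP\text{ is a probability measure on $\Omega$, invariant and ergodic under }(\theta_y).
\end{equation}
The linearized operator and its positivity preserving semigroup are
$$
L\varphi:=J*\varphi-\bar J\varphi+c\varphi,\qquad P_t:=e^{tL}.
$$
They act on $L^2$ and on exponentially bounded functions. Let $\lambda(D)$ be the top of the spectrum of the restriction of $L$ to $L^2(D)$. By ergodicity, $\lambda_*:=\lambda(\R^n)$ and $\bar c:=\sup c$ are deterministic, and $\inf c\le\lambda_*\le\bar c$. Our last assumption is
\begin{equation}\label{Agap}
\lambda_*>\bar c-\bar J .
\end{equation}
It follows from the condition $\sup c-\inf c<\bar J$ of \cite{Z}. It also holds, whatever the oscillation, if $c$ is close to $\bar c$ on arbitrarily large balls, since then $\lambda_*=\bar c$.

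We write $B_x:=B(x,1)$. Constants $C$ may depend on the data and on fixed parameters, but not on $\omega$, the position, or the solution, unless indicated. Chaining balls gives $J^{*k}\ge e^{-Ck}$ on $B(0,kr_1/2)$. Hence, for each $D>0$,
\begin{equation}\label{kernel}
e^{-\bar Jt}\sum_{k\ge1}\frac{t^k}{k!}J^{*k}(x)\ge e^{-C_Dt}\qquad\text{if }t\ge1,\ |x|\le Dt .
\end{equation}

We use Kingman's subadditive ergodic theorem \cite{K} and the following standard consequence of Birkhoff's theorem, applied along rational directions.

\begin{proposition}\label{cocycle}
Let $(T_y)_{y\in\R^n}$ be a measure preserving action. Suppose that $b(x+y)=b(x)+b(y)\circ T_x$ and $|b(y)|\le C(1+|y|)$. Then there is an invariant random vector $q$, the slope of $b$, such that $b(y)=q\cdot y+o(|y|)$ almost surely. Moreover, $\E[\chi\, b(y)]=\E[\chi\, q\cdot y]$ for every bounded invariant $\chi$.
\end{proposition}

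The next lemma will identify slopes. Here and below, $Z$ is uniformly distributed in $B_0$ and independent of $\omega$.

\begin{lemma}\label{avg}
Let $\mu$ be the support function of a compact convex set $K$.
\begin{enumerate}
\item Suppose that a random function $b$ satisfies $|b(x)|\le C(1+|x|)$ and $\E b(rz)/r\to\mu(z)$ as $r\to\infty$, for all $z\neq0$. Then, for $\chi\in C_c^\infty(B_0)$ and $y\in\R^n$,
$$
\E\big[\chi(Z)\big(b(rZ+y)-b(rZ)\big)\big]\to\E[\chi(Z)\,D\mu(Z)\cdot y].
$$
\item A closed convex set containing the average of $D\mu$ over every ball in $B_0$ contains $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side in (1) is the average over $z\in B_0$ of $r[\chi(z-y/r)-\chi(z)]\,\E b(rz)/r$. Pass to the limit and integrate by parts. For (2), note that $D\mu$ is continuous on the set where it exists. So the convex set contains $D\mu(z)$ at each such $z$, and its support function is at least $z\cdot D\mu(z)=\mu(z)$.
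\end{proof}

\section{Main Theorems, Heuristic Derivation}\label{s:main}

In Section \ref{s:H} we construct the effective Hamiltonian $H$. It is convex, even and superlinear, with $\min H=H(0)=\lambda_*$. Our sign is opposite to that of \cite{Z}. Set $K_\lambda:=\{H\le\lambda\}$, so that $K_{\lambda_*}$ is the flat piece. For $|e|=1$, define
\begin{equation}\label{speeds}
\wmin(e):=\min_{s>0}\frac{H(se)}s,\qquad s_0(e):=\max\{s:se\in K_{\lambda_*}\},\qquad \wmax(e):=\frac{\lambda_*}{s_0(e)}\in(0,\infty].
\end{equation}
Let $W$ be the convex body with support function $\wmin$, and let $\mu$ be its gauge. Then $\mu$ is the support function of the polar body $W^\circ$, whose boundary is $\{e/\wmin(e):|e|=1\}$.

For a solution $u$, let $\bar u(t,x)$ be the average of $u(t,\cdot)$ over $B_x$. The \emph{arrival time} at $x$ is
$$
\tau(x)=\tau_u(x):=\inf\{t:\bar u(t,x)\ge1/2\}.
$$
A \emph{front law} is a probability measure on pairs $(\omega,u)$ such that $\omega$ has law $\PP$, $u$ is a continuous entire solution with $u_t>0$ and $\tau(0)=0$, and the measure is invariant under
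$$
\Theta_y(\omega,u):=\big(\theta_y\omega,\ u(\tau(y)+\cdot,\,y+\cdot)\big),\qquad y\in\R^n .
$$
It is a \emph{random travelling wave} with direction $e$ and speed $w$ if $u$ is almost surely a wave with slope $e/w$.

\begin{theorem}\label{T1}
Assume \eqref{AJ}--\eqref{Agap}.
\begin{enumerate}
\item For almost every $\omega$, every wave with direction $e$ and speed $w$ satisfies $w\ge\wmin(e)$. If $K_{\lambda_*}$ has nonempty interior, then also $w\le\wmax(e)<\infty$.
\item If $e/\wmin(e)$ is an extreme point of $W^\circ$, there is a random travelling wave with direction $e$ and speed $\wmin(e)$.
\item Let $w\in(\wmin(e),\wmax(e)]$ be finite, and let $s$ be the least positive root of $H(se)=ws$. If $se$ is an extreme point of $K_{ws}$, there is a random travelling wave with direction $e$ and speed $w$.
\end{enumerate}
\end{theorem}

By a \emph{Poisson medium} we mean that $n\ge2$, $J\in C^2$, and
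\begin{equation}\label{poisson}
c(x)=c_0+\max_{\xi\in\Pi}\beta(x-\xi).
\end{equation}
Here $c_0>0$, $\Pi$ is a homogeneous Poisson process, and $0\le\beta\in C_c^2(\R^n)$ is not identically zero. For example, one may take $f=cu(1-u)$. The patch $\beta$ may have any shape and height. In these media $\lambda_*=\bar c$, so \eqref{Agap} holds.

\begin{theorem}\label{T2}
Assume \eqref{AJ}--\eqref{Agap}. Suppose that $n=1$, or that $J$ and the law of $c$ are invariant under rotations, or that the medium is Poisson. Then, for every direction $e$, a random travelling wave with speed $w<\infty$ exists if and only if
$$
\wmin(e)\le w\le\wmax(e).
$$
Almost surely there is no wave of any other speed. In a Poisson medium, $\wmax(e)<\infty$.
\end{theorem}

The last theorem concerns the Cauchy problem and needs no extreme point condition. We extend its solution to $t<0$ by the initial datum.

\begin{theorem}\label{T3}
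Assume \eqref{AJ}--\eqref{Agap}. Let $u$ solve \eqref{eq} with a continuous, compactly supported datum $0\le u_0<1$, $u_0\not\equiv0$. As $r\to\infty$, the laws of
$$
\big(Z,\ \theta_{rZ}\omega,\ u(\tau(rZ)+\cdot,\,rZ+\cdot)\big)
$$
are tight for locally uniform convergence. Under every limit law, the third component is almost surely a wave with slope $D\mu(Z)$. That is, its direction is the outer normal $e$ to $W$ at $Z/\mu(Z)$, and its speed is $\wmin(e)$.
\end{theorem}

The two bounds on the speed have the following origin. Far ahead of a front we expect $u\approx e^{\lambda t}\varphi(x)$, where $L\varphi=\lambda\varphi$ and $\varphi=e^{-se\cdot x+v}$ with $v$ sublinear. Then $v$ is a corrector for the cell problem, $\lambda=H(se)$, and the level sets move at speed $H(se)/s$. Minimizing over $s$ gives $\wmin$, and faster waves require smaller $s$.

In a Poisson medium, however, the rate $\lambda_*$ is approached only on ever rarer favorable regions. A positive solution at this level has to be fed from infinity. The cost of transport between those regions prevents $s$ from falling below $s_0$, and this gives $\wmax$.

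\section{Estimates for the Nonlinear Equation}\label{s:est}

Solutions take values in $[0,1]$ and satisfy the comparison principle. Since $f\ge0$, estimate \eqref{kernel} gives
\begin{equation}\label{pos}
u(t+1+|x-y|,\cdot)\ge e^{-C_R(1+|x-y|)}\,\bar u(t,x)\quad\text{on }B(y,R).
\end{equation}

\begin{lemma}\label{spread}
If $\bar u(t,x)=m>0$ and $a<1$, then $u(t+s,y)\ge a$ for all
$$
s\ge C\big(1+|x-y|+\log(1/m)\big)+C_a .
$$
In particular, $|\tau(x)-\tau(y)|\le C(1+|x-y|)$ when these times are finite.
\end{lemma}

\begin{proof}
Let $\psi_a:=(1-|x|^2/R^2)_+$. Since $J$ is even, $J*\psi_a-\bar J\psi_a\ge-C/R^2$. For $R-r_1/4\le|x|\le R$, taking the positive part adds at least $1/(CR)$ to this bound. For $|x|\le R-r_1/4$, we have $\psi_a\ge r_1/(4R)$. Hence $J*\psi_a-\bar J\psi_a\ge-\frac12\kappa_a\psi_a$ everywhere if $R$ is large, depending on $a$.

It follows that $\min(a,m'e^{\kappa_as/2})\psi_a(\cdot-y)$ is a subsolution for every $m'>0$. Combined with \eqref{pos}, this proves the claim for $a=1/2$, with $C_a=0$. For general $a$, repeat the argument starting from $B_y$.
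\end{proof}

We denote by $u^0$ the solution with datum $\frac12\psi_{1/2}$, and by $\tau^0$ its arrival time. The datum is a stationary subsolution, so $u^0$ is nondecreasing in time.

On a ball $D$, the operator $L$ is a compact perturbation of multiplication by $c-\bar J$. So, if $\lambda(D)>\bar c-\bar J$, there is an eigenfunction $\psi\ge0$ with $\psi=J*\psi/(\lambda(D)+\bar J-c)$ on $D$. Extended by zero, it satisfies $L\psi\ge\lambda(D)\psi$ on $\R^n$. Moreover,
\begin{equation}\label{strict}
\lambda(B(0,R))\uparrow\lambda_*\ \text{ as }R\to\infty,\qquad\lambda(B(0,R))<\lambda_* .
\end{equation}
Indeed, if equality held, $\psi$ would maximize the Rayleigh quotient on $\R^n$. It would then be an eigenfunction on $\R^n$, hence positive everywhere.

\begin{lemma}\label{decay}
Let $\max(0,\bar c-\bar J)<\lambda<\lambda_*$. There is a stationary $1$-Lipschitz function $\rho\ge0$, with $\rho(x)=o(|x|)$ almost surely, such that
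\begin{equation}\label{eq:decay}
u(t,x)\le e^{C(1+\rho(x))}e^{\lambda(t-\tau(x))}.
\end{equation}
This holds for every continuous entire solution with finite $\tau$. It also holds for the Cauchy problem at all $x\notin\operatorname{supp}u_0$.
\end{lemma}

\begin{proof}
Fix $\lambda_1\in(\lambda,\lambda_*)$, and $R$ such that $\PP[\lambda(B(0,R))\ge\lambda_1]>0$. Let $\rho(x)$ be the distance from $x$ to $\{y:\lambda(B(y,R))\ge\lambda_1\}$. It is sublinear by the ergodic theorem. Let $y$ be a nearest point of this set, and let $\psi$ be the eigenfunction of $B(y,R)$ with $\sup\psi=1$. The eigenvalue equation gives $\int\psi\ge1/C$.

If $\bar u(t,x)=m$, then \eqref{pos} gives $u(t+1+\rho(x),\cdot)\ge m'\psi$, where $m'=me^{-C(1+\rho(x))}$. The function $m'e^{\lambda s}\psi$ is a subsolution as long as it is at most $(\lambda_1-\lambda)/M$. Once it reaches that height, Lemma \ref{spread} applies. Therefore
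$$
\tau(x)\le t+\lambda^{-1}\log(1/m)+C(1+\rho(x)).
$$
This is \eqref{eq:decay} for $\bar u$, and the same bound follows for $J*u$.

Now integrate $u_t\le J*u+(\bar c-\bar J)u$ from a time $s$, using $\lambda>\bar c-\bar J$. This gives \eqref{eq:decay} with the additional term $e^{(\bar c-\bar J)(t-s)}u(s,x)$. For the Cauchy problem, take $s=0$. For an entire solution, the additional term tends to zero in $L^1_{\rm loc}$ as $s\to-\infty$, by the bound on $\bar u$. So \eqref{eq:decay} holds almost everywhere, and hence everywhere by continuity.
\end{proof}

Lemmas \ref{spread} and \ref{decay} show that, for almost every $\omega$ and every continuous entire solution $0<u<1$,
\begin{equation}\label{equiv}
u\text{ is a wave with slope }q\iff \tau\text{ is finite and }\tau(x)=q\cdot x+o(|x|).
\end{equation}
The forward implication is immediate from \eqref{wave}.

Although \eqref{eq} has no smoothing effect, decay in the past gives compactness. Let $m_J$ be a modulus of continuity of $J$. Subtracting the equations at $x$ and $x'$ and using $f_u\le\bar c$, we obtain
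\begin{equation}\label{equi}
|u(t,x)-u(t,x')|\le e^{(\bar c-\bar J)T}\big(u(t-T,x)+u(t-T,x')\big)+C_T\big(|x-x'|+m_J(|x-x'|)\big).
\end{equation}

\begin{lemma}\label{compact}
Front laws form a compact set, and the laws in Theorem \ref{T3} are tight. For $u=u^0$, each limit in Theorem \ref{T3}, conditioned on $Z$ lying in a ball, is a front law. In both limit procedures, $\tau(y)$ converges in law jointly with the other variables.
\end{lemma}

\begin{proof}
In both cases $\omega$ has law $\PP$ and, after recentering, $\tau(0)=0$. In the second case the initial time and the support of $u_0$ recede to infinity. By \eqref{eq:decay}, the first term on the right of \eqref{equi} is small for large $T$. On each compact set we obtain a modulus of continuity that depends only on $\rho(0)$. Since $|u_t|\le C$, tightness follows, and the limits are entire solutions.

Suppose that the solutions are nondecreasing in $t$. A limit $u$ is then nondecreasing, with $\bar u(0,0)=1/2$. By Lemma \ref{spread}, it tends to $1$ as $t\to\infty$. By the same lemma, the stationary solution $u(-\infty,\cdot)$ vanishes almost everywhere. We have
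$$
(u_t)_t\ge J*u_t-Cu_t,
$$
so a zero of $u_t$ would force $u_t\equiv0$ at all earlier times. Hence $u_t>0$.

Among nondecreasing functions, $\tau(y)$ and $\Theta_y$ are continuous at such a $u$. So invariance passes to limits of front laws. For the Cauchy problem, applying $\Theta_y$ replaces $Z$ by $Z+y/r$, which changes its law by $O(1/r)$ in total variation.
\end{proof}

\section{The Effective Hamiltonian}\label{s:H}

Define
$$
\ell(t,x,y):=-\log\operatorname*{ess\,inf}_{B_x}P_t\one_{B_y}.
$$
Then $\ell(t+s,x,z)\le\ell(t,x,y)+\ell(s,y,z)$. By \eqref{kernel}, $-\bar ct\le\ell(t,x,y)\le C_Dt$ when $t\ge1$ and $|x-y|\le Dt$. Also,
\begin{equation}\label{pair}
|B_0|\,e^{-\ell(t,x,y)}\le\langle\one_{B_x},P_t\one_{B_y}\rangle\le Ce^{-\ell(t+1,x,y)}.
\end{equation}
The middle term is symmetric in $x$ and $y$. Expanding in the number of jumps, we see that it is at most
\begin{equation}\label{tail}
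|B_0|\,e^{\bar ct}\operatorname{Prob}\big[\operatorname{Poisson}(\bar Jt)\ge(|x-y|-2)/\bar r\big].
\end{equation}

\begin{proposition}\label{shape}
There is a deterministic, convex, $1$-homogeneous function $\Lambda$ on $(0,\infty)\times\R^n$ such that, for each $(t,z)$,
$$
r^{-1}\ell(rt,0,rz)\to\Lambda(t,z)\quad\text{almost surely and in }L^1 .
$$
The function $\Lambda(1,\cdot)$ is even and superlinear, and its minimum is $\Lambda(1,0)=-\lambda_*$.
\end{proposition}

\begin{proof}
Kingman's theorem gives a limit along the ray. Adding pieces of bounded duration at both ends shows that $r$ may be real. It also shows that the limit at $\theta_y\omega$ is at most the limit at $\omega$, for every $y$. Hence the limit is deterministic.

Subadditivity and stationarity give convexity, \eqref{pair} gives evenness, and \eqref{tail} gives superlinearity. The bound $\|P_t\|_{L^2\to L^2}\le e^{\lambda_*t}$ gives $\Lambda(1,\cdot)\ge-\lambda_*$. Finally, $P_t\psi\ge e^{\lambda(D)t}\psi$ for the eigenfunctions of large balls $D$, so \eqref{strict} gives $\Lambda(1,0)\le-\lambda_*$.
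\end{proof}

We define
$$
H(p):=\sup_v\,\big(p\cdot v-\Lambda(1,v)\big),\qquad\alpha_\lambda(z):=\inf_{t>0}\big(\Lambda(t,z)+\lambda t\big)\quad(\lambda\ge\lambda_*).
$$
Then $H$ has the properties stated in Section \ref{s:main}. The function $\alpha_\lambda$ is the support function of $K_\lambda$, and $\alpha_\lambda\downarrow\alpha_{\lambda_*}$ as $\lambda\downarrow\lambda_*$. Since $\Lambda(1,0)<0$, Lagrange duality gives
\begin{equation}\label{Wulff}
W=\{v:\Lambda(1,v)\le0\}.
\end{equation}

Put $g_\lambda:=(\lambda+\bar J-c)^{-1}$. By \eqref{Agap}, it is bounded above and away from zero, locally uniformly for $\lambda\ge\lambda_*$. We shall use the following Harnack inequality. If $\varphi>0$ and $C^{-1}J*\varphi\le\varphi\le CJ*\varphi$, then
\begin{equation}\label{harnack}
\varphi(x)\le e^{C'(1+|x-y|)}\varphi(y).
\end{equation}
Indeed, for $k$ of order $1+|x-y|$,
$$
\varphi(y)\ge C^{-k}(J^{*k}*\varphi)(y)\ge e^{-C''k}\int_{B(x,\bar r)}\varphi .
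$$
Consequently $\log(J*\varphi)$ has a modulus of continuity that depends only on $C$ and $J$.

For $\lambda>\lambda_*$, let
$$
G_\lambda:=\int_0^\infty e^{-\lambda s}P_s\one_{B_0}\,ds,\qquad\text{so that}\qquad G_\lambda=g_\lambda\,(J*G_\lambda+\one_{B_0}).
$$
Since $G_\lambda\ge g_\lambda$ on $B_0$, inequality \eqref{harnack} applies to $G_\lambda$, uniformly as $\lambda\downarrow\lambda_*$. In particular, $G_\lambda(x)\ge e^{-C(1+|x|)}$. The $L^2$ bound gives $G_\lambda\le C_\lambda$.

\begin{proposition}\label{green}
For $\lambda>\lambda_*$ and $z\ne0$, $-r^{-1}\log G_\lambda(rz)\to\alpha_\lambda(z)$ almost surely and in $L^1$.
\end{proposition}

\begin{proof}
By \eqref{harnack}, $G_\lambda(rz)$ is comparable to $\int_0^\infty e^{-\lambda s}\langle\one_{B_0},P_s\one_{B_{rz}}\rangle\,ds$. Restricting to $s\in[rt+1,rt+2]$ bounds it below by $\exp(-r(\Lambda(t,z)+\lambda t)-o(r))$, for any $t>0$.

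For the upper bound, take $\delta$ small. The ranges $s\le\delta r$ and $s\ge r/\delta$ are negligible, by \eqref{tail} and by the $L^2$ bound respectively. Cut the remaining range into intervals of length $\delta'r$. On each of them use \eqref{pair}, the inequality $\ell(s+h,x,y)\le\ell(s,x,y)+Ch$ for $h\ge1$, and Proposition \ref{shape}. This gives the bound $\exp(-r\alpha_\lambda(z)+C\delta'r+o(r))$. Let $\delta'\to0$.
\end{proof}

\section{Correctors and Barriers}\label{s:cor}

We say that a positive function $\varphi$ has \emph{slope} $p$ if $\log\varphi(x)=-p\cdot x+o(|x|)$.

\begin{lemma}\label{slope}
For almost every $\omega$, if a positive continuous $\varphi$ has slope $p$ and $L\varphi\le\lambda\varphi$, then $H(p)\le\lambda$.
\end{lemma}

\begin{proof}
Almost everywhere on $B_0$,
$$
e^{\lambda t}\varphi\ge P_t\varphi\ge e^{-\ell(t,0,-tv)}\inf_{B_{-tv}}\varphi .
$$
Letting $t\to\infty$ gives $\lambda\ge p\cdot v-\Lambda(1,v)$ for every rational $v$.
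\end{proof}

A \emph{corrector law} at level $\lambda$ is a probability measure on pairs $(\omega,\varphi)$ such that $\omega$ has law $\PP$, $\varphi$ is continuous and positive, $\varphi(0)=1$, and $L\varphi=\lambda\varphi$. We require it to be invariant under
$$
T_y(\omega,\varphi):=\big(\theta_y\omega,\ \varphi(y+\cdot)/\varphi(y)\big).
$$
By \eqref{harnack}, Proposition \ref{cocycle} and Lemma \ref{slope}, $\varphi$ then has a random slope that lies in $K_\lambda$.

\begin{proposition}\label{corrector}
If $\lambda\ge\lambda_*$ and $p$ is an extreme point of $K_\lambda$, there is a corrector law at level $\lambda$ whose slope is almost surely $p$.
\end{proposition}

\begin{proof}
A corrector satisfies $\varphi=g_\lambda J*\varphi$. By \eqref{harnack}, corrector laws with levels in a bounded subinterval of $[\lambda_*,\infty)$ form a compact set. So the set $S_\lambda$ of mean slopes at level $\lambda$ is compact and convex.

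Let $\lambda>\lambda_*$. The function $\tilde G:=g_\lambda J*G_\lambda$ is continuous, is comparable to $G_\lambda$, and equals $G_\lambda$ outside $B_0$. Take a limit in law, as $r\to\infty$, of
$$
\big(Z,\ \theta_{rZ}\omega,\ \tilde G(rZ+\cdot)/\tilde G(rZ)\big).
$$
The source $B_0$ recedes to infinity, and $T_y$ replaces $Z$ by $Z+y/r$. So the limit, conditioned on $Z$ lying in a ball, is a corrector law. By Proposition \ref{green} and Lemma \ref{avg}(1), its mean slope is the average of $D\alpha_\lambda$ over that ball. Lemma \ref{avg}(2) gives $S_\lambda\supset K_\lambda$. Letting $\lambda\downarrow\lambda_*$ gives $S_{\lambda_*}\supset K_{\lambda_*}$ as well.

Finally, a random vector in $K_\lambda$ whose mean is an extreme point of $K_\lambda$ is constant.
\end{proof}

\begin{lemma}\label{barrier}
\begin{enumerate}
\item If $\lambda\ge\lambda_*$ and $p\in K_\lambda$, then almost surely there is a positive continuous $\Phi$ with slope $p$ and $L\Phi\le\lambda\Phi$.
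\item The following holds for almost every $\omega$. Let $\lambda=\lambda_*$, or let $\lambda>\lambda_*$ be rational. Let $p\in\operatorname{int}K_\lambda$ and $\delta>0$. Then there are $\delta'>0$ and a continuous $\Phi$ such that
$$
L\Phi\le\lambda\Phi,\qquad e^{-p\cdot x+\delta'|x|}\le\Phi(x)\le C_\Phi\, e^{-p\cdot x+\delta|x|}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=\sum a_ip_i$ as a convex combination of extreme points, and let $\varphi_i$ be the corresponding correctors. By H\"older's inequality, $\Phi=\prod\varphi_i^{a_i}$ satisfies $J*\Phi\le(\lambda+\bar J-c)\Phi$. This proves (1).

For (2), choose finitely many rational points of $K_\lambda\cap B(p,\delta/2)$ whose convex hull contains $p$ in its interior. Take a large multiple of the sum of the functions given by (1).
\end{proof}

\section{Poisson Media}\label{s:poi}

Throughout this section $c$ is given by \eqref{poisson}. Our goal is the following.

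\begin{proposition}\label{convex}
The body $W^\circ$ and all the sets $K_\lambda$, $\lambda\ge\lambda_*$, have nonempty interior and are strictly convex.
\end{proposition}

\subsection{Shearing the correctors}

\begin{lemma}\label{shear}
Let $p_+\ne p_-$, where $p_\pm$ is an extreme point of $K_{\lambda_\pm}$. Put $\bar p:=(p_++p_-)/2$. For every $v\in\R^n$ and all small $\eta>0$,
$$
H(\bar p+\eta v)\le\tfrac12(\lambda_++\lambda_-)+C\eta^2 .
$$
\end{lemma}

\begin{proof}
Since $n\ge2$, there is a traceless matrix $Y$ with $Y^T(p_+-p_-)=2v$. Let $A_\pm:=e^{\pm\eta Y}$. These matrices have determinant one, so $A_\pm\Pi$ has the same law as $\Pi$. By Proposition \ref{corrector}, the medium generated by $A_\pm\Pi$ almost surely has a corrector $\varphi_\pm$ with level $\lambda_\pm$ and slope $p_\pm$. Set
$$
\chi_\pm(x):=\varphi_\pm(A_\pm x),\qquad J_\pm(y):=J(A_\pm y),\qquad c_\pm(x):=c_0+\max_{\xi\in\Pi}\beta(A_\pm(x-\xi)).
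$$
A change of variables gives $J_\pm*\chi_\pm=(\lambda_\pm+\bar J-c_\pm)\chi_\pm$.

Evaluating both maxima at a point $\xi$ that attains $c(x)$, we get $c_++c_-\ge2c-C\eta^2$. Next, $J$ is nonnegative and $C^2$, so $|DJ|^2\le CJ$. Hence $J_\pm=J\pm b+O(\eta^2)$, with $|b|\le C\eta\sqrt J$. Where $J\ge C_1\eta^2$ for a large $C_1$, this gives $J_+J_-\ge J^2-C\eta^2J$. It follows that, everywhere,
$$
J\le\sqrt{J_+J_-}+C\eta^2\one_{B(0,\bar r)}.
$$

Let $\Phi:=\sqrt{\chi_+\chi_-}$. The arithmetic--geometric mean inequality and \eqref{harnack} give
$$
\frac{J*\Phi}{\Phi}\le\frac12\sum_\pm\frac{J_\pm*\chi_\pm}{\chi_\pm}+C\eta^2\le\frac{\lambda_++\lambda_-}2+\bar J-c+C\eta^2 .
$$
The slope of $\Phi$ is $\frac12(A_+^Tp_++A_-^Tp_-)=\bar p+\eta v+O(\eta^2)$. Apply Lemma \ref{slope} and the local Lipschitz continuity of $H$.
\end{proof}

\subsection{The edge of the flat piece}

\begin{lemma}\label{edge}
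For $|z|=1$ and $0<\delta\le1$,
$$
\alpha_{\lambda_*}(z)\ge1/C,\qquad\alpha_{\lambda_*+\delta}(z)-\alpha_{\lambda_*}(z)\le C\delta\log(2/\delta).
$$
\end{lemma}

\begin{proof}
Let $V:=\bar c-c\ge0$, and write $g=(\bar J+\delta+V)^{-1}$ and $G=G_{\lambda_*+\delta}$. Constants below do not depend on $\delta$. Let $(X_i)$ be the random walk with step density $J/\bar J$, and let $E_x$ be its expectation when $X_0=x$. Then
$$
G(x)=\bar J^{-1}\sum_{k\ge0}E_x\Big[\prod_{i=0}^k\bar Jg(X_i);\ X_k\in B_0\Big].
$$
Dividing by $G(x)$ defines a probability measure on finite paths, whose expectation we denote by $Q$. Let $N$ be the number of unit lattice cubes that the path visits.

We have
$$
\bar Jg\le\frac{\bar J}{\bar J+\delta}\,h,\qquad h:=\frac{\bar J+1}{\bar J+1+V}\le1,\qquad \E h(0)<1 .
$$
A path contains at least $N/C$ points so far apart that the values of $h$ there are independent. Hence $\E\prod_ih(X_i)\le e^{-aN}$ for some $a>0$. Summing over $k$ gives
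\begin{equation}\label{annealed}
\E\big[G(x)\,Q(e^{aN})\big]\le1/\delta .
\end{equation}
Since $N\ge|x|/C-C$, we get $\E G(x)\le C\delta^{-1}e^{-|x|/C}$. Jensen's inequality and Proposition \ref{green} now give the first claim. From \eqref{annealed}, Jensen's inequality and $G(x)\ge e^{-C(1+|x|)}$, we also obtain
\begin{equation}\label{cubes}
\E\,Q(N)\le C\big(1+|x|+\log(1/\delta)\big).
\end{equation}

Fix a unit cube $D$, and let $F$ be the total weight of paths from $x$ up to their first entrance into $D$. Paths that visit $D$ have total weight at least $F\inf_DG$. Counted once for each visit, they have total weight at most $F\,\Gamma\sup_DG$, where
$$
\Gamma:=\sup_y\sum_{j\ge0}\Big(\frac{\bar J}{\bar J+\delta}\Big)^jE_y[\one_D(X_j)]\le C\log(2/\delta).
$$
The last bound uses $J^{*j}\le C\bar J^jj^{-n/2}$ and $n\ge2$. Using \eqref{harnack} and summing over $D$, we find $Q(k+1)\le C\log(2/\delta)\,Q(N)$. Therefore
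$$
-\partial_\delta\log G(x)=Q\Big(\sum_{i=0}^kg(X_i)\Big)\le C\log(2/\delta)\,Q(N).
$$
Take expectations, use \eqref{cubes}, and integrate from $\delta'$ to $\delta$. Put $x=rz$, divide by $r$, and let $r\to\infty$ and then $\delta'\to0$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
By Lemma \ref{edge}, $K_{\lambda_*}$ has nonempty interior, and so do the larger sets $K_\lambda$. The body $W^\circ$ has nonempty interior because $W$ is bounded.

For $v\ne0$, let $F_v$ be the compact convex set on which $p\cdot v-H(p)$ is maximal. It is the subdifferential of $\Lambda(1,\cdot)$ at $v$. An extreme point $p$ of $F_v$ is extreme in $K_{H(p)}$. Indeed, if $p$ is the midpoint of two points of $K_{H(p)}$, then both points are also maximizers.

If $F_v$ had two distinct extreme points $p_\pm$, then
$$
H(\bar p+\eta v)\ge\tfrac12\big(H(p_+)+H(p_-)\big)+\eta|v|^2,
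$$
contradicting Lemma \ref{shear}. So $F_v$ is a single point. Every $p$ with $H(p)>\lambda_*$ belongs to $F_v$ for some $v\neq0$, so $K_\lambda$ is strictly convex for $\lambda>\lambda_*$. Also, $\Lambda(1,\cdot)$ is differentiable away from $0$. By \eqref{Wulff}, $W$ has a unique supporting hyperplane at each boundary point, and so $W^\circ$ is strictly convex.

Finally, suppose that the face of $K_{\lambda_*}$ with unit normal $z$ has two distinct extreme points $p_\pm$. Lemma \ref{shear} gives $\bar p+\eta z\in K_{\lambda_*+C\eta^2}$. Hence $\alpha_{\lambda_*+C\eta^2}(z)\ge\alpha_{\lambda_*}(z)+\eta$, which contradicts Lemma \ref{edge} for small $\eta$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proof}

\subsection{The minimal speed}

We first prove the form of the Freidlin--G\"artner formula that we need.

\begin{lemma}\label{FG}
For each $z\neq0$, $\tau^0(rz)/r\to\mu(z)$ in $L^1$ as $r\to\infty$.
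\end{lemma}

\begin{proof}
By Lemma \ref{spread}, it suffices to prove convergence in probability. Choose $q=e/\wmin(e)$ with $q\cdot z=\mu(z)$. Let $s$ attain the minimum in \eqref{speeds}, and put $\lambda=H(se)$, so that $se=\lambda q$. Lemma \ref{barrier}(1) and comparison give $u^0\le C(\omega)e^{\lambda t}\Phi$, where $\Phi$ has slope $\lambda q$. Hence $\tau^0(rz)\ge r\mu(z)-o(r)$.

Conversely, let $v=az/\mu(z)$ with $0<a<1$. Then $\Lambda(1,v)<0$. Fix $\eta\in(0,1)$ with $M\eta<-\Lambda(1,v)$, and fix an integer $m$. Put $S=r/m$ and $b=\eta e^{-\bar cS}$. For $0\le t\le S$, the function $be^{-M\eta t}P_t\one_{B_x}$ is at most $\eta$, so it is a subsolution of \eqref{eq}. With probability tending to one,
$$
\ell\big(S,(j+1)Sv,jSv\big)\le-M\eta S\qquad\text{for }0\le j<m .
$$
On this event, the inequality $u^0\ge b$ passes from $B_{jSv}$ to $B_{(j+1)Sv}$ in time $S$. It holds initially on $B_0$ after a bounded time. Lemma \ref{spread} then gives $\tau^0(rv)\le r+C(1+r/m)$. Let $m\to\infty$ and $a\to1$.
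\end{proof}

Almost surely, $\liminf_{r\to\infty}\tau^0(rz)/r\le\mu(z)$ for all rational $z\neq0$. By Lemma \ref{spread}, any wave $u$ lies above the datum of $u^0$ at some time $t_1$, so $\tau_u\le t_1+\tau^0$. By \eqref{equiv}, its slope satisfies $q\cdot z\le\mu(z)$ for all $z$. Thus, almost surely,
\begin{equation}\label{polar}
\text{the slope of every wave lies in }W^\circ .
\end{equation}
This is the bound $w\ge\wmin(e)$ in Theorem \ref{T1}(1).

\begin{proof}[Proof of Theorem \ref{T3} and Theorem \ref{T1}(2)]
Under a front law, $\tau$ is a cocycle for $(\Theta_y)$. By Proposition \ref{cocycle}, \eqref{equiv} and \eqref{polar}, $u$ is almost surely a wave with a random slope $q\in W^\circ$.

Consider a limit in Theorem \ref{T3} for $u^0$. Lemmas \ref{compact}, \ref{FG} and \ref{avg}(1) give $\E[q\mid Z]=D\mu(Z)$. Since $q\in W^\circ$, we have $q\cdot Z\le\mu(Z)$. The two sides have the same expectation, so they are equal almost surely. Thus $q$ is a subgradient of $\mu$ at $Z$, and $q=D\mu(Z)$ almost surely.

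For a general datum, Lemma \ref{spread} gives $u^0(t-C,\cdot)\le u(t,\cdot)\le u^0(t+C,\cdot)$ for $t\ge C$. Pass to a joint limit of the recentered solutions $u$ and $u^0$. The limit of $u$ lies between two time translates of a wave with slope $D\mu(Z)$, so it is such a wave. This proves Theorem \ref{T3}.

By Lemma \ref{compact}, the mean slopes of front laws form a closed convex set. We have just seen that it contains the average of $D\mu$ over every ball in $B_0$. By Lemma \ref{avg}(2), it contains $W^\circ$. If the mean slope is an extreme point of $W^\circ$, then \eqref{polar} forces the slope to be constant. This proves Theorem \ref{T1}(2).
\end{proof}

\subsection{Faster waves}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
Let $q=e/w$ and $\lambda=ws$, so that $se=\lambda q$. Take a corrector law at level $\lambda$ with slope $\lambda q$, and put $U:=e^{\lambda t}\varphi$. Let $u^T$ be the solution that equals $\min(1,U)$ at time $-T$.

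By comparison, $u^T\le\min(1,U)$, so $u^T$ decreases as $T\to\infty$ to an entire solution $u\le U$. Comparison also gives $u^T(t+h,\cdot)\ge u^{T+h}(t,\cdot)$ for $h>0$, so $u$ is nondecreasing in $t$. It is continuous by \eqref{equi}, because $\lambda>\bar c-\bar J$.

We show that $u\not\equiv0$. The convex function $\sigma\mapsto H(\sigma e)-w\sigma$ takes negative values, and $s$ is its first positive zero. Hence there is $\lambda'\in(\lambda,2\lambda)$ with $H(\lambda'q)<\lambda'$. Choose a rational $\lambda''$ between $H(\lambda'q)$ and $\lambda'$, and put $\gamma=\lambda'/\lambda$. Since $\varphi^\gamma$ has slope $\lambda'q\in\operatorname{int}K_{\lambda''}$, Lemma \ref{barrier}(2) gives $\Phi\ge\varphi^\gamma$ with $L\Phi\le\lambda''\Phi$. We have
$$
\min(1,U)\ge U-U^\gamma,\qquad cu^T-f(x,u^T)\le M(u^T)^2\le MU^\gamma .
$$
Duhamel's formula therefore yields
$$
u^T(t)\ge U(t)-e^{-\lambda'T}P_{t+T}\Phi-M\int_{-T}^te^{\lambda'\sigma}P_{t-\sigma}\Phi\,d\sigma\ge U(t)-Ce^{\lambda't}\Phi .
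$$
The right side is positive near $x=0$ when $t$ is very negative. So $u\not\equiv0$, and $u_t>0$ as in Lemma \ref{compact}.

Let $\zeta(\omega,\varphi):=\tau_u(0)$. The solution constructed from $T_y(\omega,\varphi)$ is $u(t-\lambda^{-1}\log\varphi(y),y+x)$. Hence the law of $(\omega,u(\zeta+\cdot,\cdot))$ is a front law, and its arrival time is
$$
\tau(y)=-\lambda^{-1}\log\varphi(y)+\zeta\circ T_y-\zeta .
$$
The last difference is $o(|y|)$ in probability, so the slope is $q$.
\end{proof}

\subsection{The maximal speed}

\begin{proof}[End of the proof of Theorem \ref{T1}(1)]
Suppose that $K_{\lambda_*}$ has nonempty interior. It is convex and symmetric, so $0$ is an interior point and $\wmax(e)<\infty$. Suppose that $u$ is a wave with slope $q=e/w$ and $w>\wmax(e)$. Then $\lambda_*q\in\operatorname{int}K_{\lambda_*}$. Fix $\lambda'\in(\lambda_*,2\lambda_*)$ such that also $\lambda'q\in\operatorname{int}K_{\lambda_*}$.

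\emph{Step 1: A linear solution above $u$.} By \eqref{equiv} and Lemma \ref{decay}, for every rational $\lambda<\lambda_*$ close to $\lambda_*$,
\begin{equation}\label{tailu}
u(t,x)\le\min\big(1,\ e^{\lambda(t-q\cdot x)+o(|x|)}\big).
\end{equation}
All $o(|x|)$ terms in this proof are independent of $t$. Choose $\lambda$ with $2\lambda>\lambda'$. Then
$$
0\le N:=cu-f(x,u)\le Mu^2\le Mu^{\lambda'/\lambda}\le Me^{\lambda'(t-q\cdot x)+o(|x|)}.
$$
Let $\Phi$ be given by Lemma \ref{barrier}(2) at level $\lambda_*$, with $p=\lambda'q$ and any $\delta>0$. After multiplying $\Phi$ by a constant, we have $N\le e^{\lambda't}\Phi$. Since $P_s\Phi\le e^{\lambda_*s}\Phi$,
$$
R(t):=\int_{-\infty}^tP_{t-s}N(s)\,ds\le\frac{e^{\lambda't}\,\Phi}{\lambda'-\lambda_*}.
$$
As $\delta$ is arbitrary,
\begin{equation}\label{tailR}
R(t,x)\le e^{\lambda'(t-q\cdot x)+o(|x|)}.
\end{equation}
The function $U:=u+R$ is a positive continuous solution of $U_t=LU$ on $\R\times\R^n$.

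\emph{Step 2: Decay at the rate $\lambda_*$.} The operator $L+\bar J$ preserves positivity, so
$$
\partial_t^k(e^{\bar Jt}U)=e^{\bar Jt}(L+\bar J)^kU\ge0\qquad\text{for all }k\ge0 .
$$
Bernstein's theorem \cite[Chapter IV]{Wi} states that a function whose derivatives of all orders are nonnegative on a left half-line has the form $\int_{[0,\infty)}e^{\sigma t}\nu(d\sigma)$ with $\nu\ge0$. Hence $U(t,x)=\int e^{\sigma t}\nu_x(d\sigma)$ for a positive measure $\nu_x$.

By \eqref{tailu} and \eqref{tailR}, $U(t,x)=O(e^{\lambda t})$ as $t\to-\infty$, for every $\lambda<\lambda_*$. So $\nu_x$ is supported in $[\lambda_*,\infty)$, and $e^{-\lambda_*t}U(t,x)$ is nondecreasing in $t$. At the time $t=q\cdot x$ we have $U\le1+R\le e^{o(|x|)}$. Use monotonicity before this time and \eqref{tailR} after it. This gives, for all $t$,
\begin{equation}\label{tailU}
U(t,x)\le e^{o(|x|)}\big(e^{\lambda_*(t-q\cdot x)}+e^{\lambda'(t-q\cdot x)}\big).
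\end{equation}

\emph{Step 3: Comparison.} Let $\Phi_1$ and $\Phi_2$ be given by Lemma \ref{barrier}(2) at level $\lambda_*$, with $p=\lambda_*q$ and $p=\lambda'q$ respectively. Then $\Psi:=e^{\lambda_*t}\Phi_1+e^{\lambda't}\Phi_2$ satisfies $\Psi_t\ge L\Psi$.

Fix $\eta>0$. By \eqref{tailU}, there is a ball $D$ centered at the origin such that $U\le\eta\Psi$ outside $D$ at all times. Comparison for the restriction of $L$ to $D$ gives, for $s<t$,
$$
\|(U-\eta\Psi)_+(t)\|_{L^2(D)}\le e^{\lambda(D)(t-s)}\|U(s)\|_{L^2(D)}.
$$
As $s\to-\infty$, we have $\|U(s)\|_{L^2(D)}=O(e^{\lambda_*s})$. Since $\lambda(D)<\lambda_*$ by \eqref{strict}, the right side tends to zero. Hence $U\le\eta\Psi$ everywhere. Letting $\eta\to0$ gives $u\le U=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the first two cases, $W^\circ$ and the sets $K_\lambda$ are balls centered at the origin, except that $K_{\lambda_*}$ may equal $\{0\}$. In that event $\wmax=\infty$. In the Poisson case, Proposition \ref{convex} applies. So in all cases every boundary point of these sets is extreme, and Theorem \ref{T1}(1) and (2) give the necessary condition and the wave of minimal speed.

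Let $\wmin(e)<w\le\wmax(e)$. For $0<s<s_0(e)$ we have $H(se)=\lambda_*>ws$. So the least root of $H(se)=ws$ is at least $s_0(e)$, and $se$ lies on the boundary of $K_{ws}$. Theorem \ref{T1}(3) now gives a wave of speed $w$.
\end{proof}

\begin{remark}
In a Poisson medium, Propositions \ref{corrector} and \ref{convex} also show that the nonlocal cell problem has a strictly sublinear corrector for every slope outside the interior of the flat piece. In a general stationary ergodic medium, we do not know which waves exist when the extreme point conditions in Theorem \ref{T1} fail.
\end{remark}

\end{document}
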